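\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=2.5cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{nt}[thm]{Notation}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vspan}[1]{\left \langle #1 \right \rangle}
\newcommand{\set}[1]{\left \{ #1 \right \}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\ma}{\mathcal A}
\newcommand{\mb}{\mathcal B}
\newcommand{\mc}{\mathcal C}
\newcommand{\mk}{\mathcal K}
\newcommand{\mo}{\mathcal O}
\newcommand{\mr}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{On additive MDS codes with three linear projections}
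\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, over every finite field, three linear projections force a long additive MDS code of dimension three to be linear.
Let $C$ be an $\FF_q$-linear $(n,q^{3h},n-2)_{q^h}$ MDS code, three of whose projections are equivalent to linear codes.
We prove that $C$ is equivalent to a linear code if $n > 3q^{2h/3}$, and that $n \geq q^{2h/3}+3$ suffices if $q \geq 4$ and $h \geq 3$.
Adriaensen and Ball obtained such a result for $h \in \set{2,3}$.
It follows that a pseudo-oval in $\pg(3h-1,q)$ with three Desarguesian projections lies in a Desarguesian spread, for all $q$ and $h$.
The proof only requires the three projections to be MDS, and under this weaker hypothesis the bound is best possible when $q \geq 4$ is even and $3$ divides $h$.
\end{abstract}

\section{Introduction}

A code is MDS if it has as many codewords as the Singleton bound allows.
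The Reed-Solomon codes are linear MDS codes of length $q+1$ over $\FF_q$, and much work has gone into showing that long linear MDS codes must resemble them, see the survey \cite{balllavrauw}.
Far less is known about codes that are only closed under addition.
Pavese and Santonastaso \cite{pavese} constructed $\FF_q$-linear MDS codes over $\FF_{q^h}$ that are not equivalent to linear codes and whose length, for fixed $h$, has order of magnitude $q^h$.
It is therefore natural to ask which local conditions force a long additive MDS code to be linear.

Adriaensen and Ball \cite{AB} studied the condition that a few projections (also called shortenings) of the code are equivalent to linear codes.
In dimension $k>3$ their theorem covers every $h$.
In dimension $k=3$, which is the case related to translation generalised quadrangles, they proved that three linear projections suffice if $h=2$ and $n \geq 2q+3$, or if $h=3$ and $n \geq q^2+3+\delta_{2,q}$.

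In this paper, we treat $k=3$ for every $h$.
In \S \ref{SecFields}, the problem is translated into one about three fields of linear maps.
In \S \ref{SecGen}, we recall the earlier results and state the consequence for pseudo-ovals.
For $h \geq 2$, put
\[
 \mu(q,h) = \begin{cases}
  2(q^{h/2}-1) & \text{if } h \in \set{2,4}, \\
  \frac{3}{q-1}(q^{\floor{2h/3}}-1) & \text{if } q \leq 3 \text{ and } h \geq 7, \\
  q^{\floor{2h/3}}-1 & \text{otherwise.}
 \end{cases}
\]
Our main results, proved in \S \ref{SecMain}, are as follows.

\begin{thm}
 \label{ThmMain}
 Let $h \geq 2$, and let $C$ be an $\FF_q$-linear $(n,q^{3h},n-2)_{q^h}$ MDS code with $n > \mu(q,h)+3$.
 If the projections of $C$ from three different positions are equivalent to linear codes, then so is $C$.
\end{thm}

\begin{thm}
 \label{ThmPrime}
 For every $\eps > 0$ there is a number $p_0$, independent of $q$, with the following property.
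 If all prime divisors of $h$ exceed $p_0$, then the bound in Theorem \ref{ThmMain} can be replaced by $n \geq q^{\eps h}+3$.
\end{thm}

For $h=2$ and $h=3$, the bound in Theorem \ref{ThmMain} reads $n \geq 2q+2$ and $n \geq q^2+3$, so it contains the theorem of \cite{AB}.
Both theorems are special cases of Theorem \ref{ThmCodes}, which holds in every dimension $k \geq 3$ and only requires the projections to be MDS.

In \S \ref{SecTight}, we show that the bound in this more general theorem is exact if $q \geq 4$ is even and either $3 \mid h$ or $h \in \set{2,4}$.
We also show that Theorem \ref{ThmMain} fails with two projections instead of three.
For codes that are themselves MDS we do not determine the exact threshold.
Our non-linear examples have length $q^{h/2}+2$, for even $h$, so Theorem \ref{ThmMain} is tight up to a factor $2$ for $h \in \set{2,4}$, and in general the exponent $2h/3$ cannot be lowered below $h/2$.

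\section{Preliminaries}
 \label{SecPrel}

Throughout, $h \geq 2$, $\FF = \FF_{q^h}$, and $\ZZ_h$ is the group of integers modulo $h$.
An $(n,M,d)_{q^h}$ code is a set of $M$ vectors of $\FF^n$ with minimum Hamming distance $d$.
It is \emph{$\FF_q$-linear} if it is an $\FF_q$-subspace, and \emph{linear} if it is an $\FF$-subspace.
An $\FF_q$-linear code of size $q^{kh}$ is \emph{MDS} if no non-zero codeword has $k$ zero entries.

\begin{df}
 Two $\FF_q$-linear codes are \emph{equivalent} if they differ by a permutation of the positions and an $\FF_q$-linear bijection of $\FF$ in each position.
 The \emph{projection} of a code from a set of positions consists of the codewords vanishing in these positions, with these positions deleted.
\end{df}

Every $\FF_q$-linear map $\FF \to \FF$ is given by a unique linearised polynomial $g(X) = \sum_{l \in \ZZ_h} g_l X^{q^l}$.
Its \emph{support} is the set of $l \in \ZZ_h$ with $g_l \neq 0$.
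We write composition of such maps as multiplication, and identify $\lambda \in \FF$ with the map $\lambda X$.

\begin{nt}
 Let $\Omega$ be a finite set, and let $\FF^\Omega$ be the algebra of functions $\Omega \to \FF$ with pointwise operations.
 For $b \in \FF^\Omega$ and $I \subseteq \ZZ_h$, let $\vspan b_I$ be the $\FF$-span of the functions $b^{q^l}$, $l \in I$.
 We write
 \[
  \rho_b(I) = \dim \vspan b_I, \qquad d_b = \rho_b(\ZZ_h).
 \]
\end{nt}

\begin{lm}
 \label{LmDensity}
 Let $b \in \FF^\Omega$ and $I \subseteq \ZZ_h$.
 \begin{enumerate}
  \item $\rho_b(I+s) = \rho_b(I)$ for all $s$, and $\rho_b(I) \geq |I| d_b / h$.
  \item The function $b$ takes at most $q^{d_b}-1$ non-zero values.
 \end{enumerate}
\end{lm}

\begin{proof}
Raising to the power $q$ is a semi-linear bijection of $\FF^\Omega$, which gives the first equality.
Choose $J$ with $|J| = \rho_b(J) = d_b$.
Every translate of $J$ indexes linearly independent functions, so $\rho_b(I) \geq |I \cap (J+s)|$ for all $s$.
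The average of the right-hand side over $s \in \ZZ_h$ is $|I| d_b/h$.
Finally, $b, b^q, \dots, b^{q^{d_b}}$ are linearly dependent, so $0$ and the values of $b$ are roots of a non-zero polynomial of degree at most $q^{d_b}$.
\end{proof}

We will use two forms of Kneser's theorem.

\begin{res}[{Kneser, see \cite[Theorem 5.5]{taovu}}]
 \label{ResKneser}
 Let $A$ and $B$ be non-empty subsets of a finite abelian group, and let $H$ be the stabiliser of $A+B$.
 Then $|A+B| \geq |A+H|+|B+H|-|H|$.
\end{res}

If $A+B$ consists of $u \geq 2$ cosets of $H$, it follows that one of $A$ and $B$ meets at most $\floor{(u+1)/2} \leq 2u/3$ cosets.
Hence,
\begin{equation}
 \label{EqKneser}
 |A+B| < \tfrac32 \min \set{|A|,|B|} \quad \Longrightarrow \quad A+B \text{ is a coset of a subgroup.}
\end{equation}

The second form is due to Mirandola and Z\'emor.
We state it as applied to each indecomposable component of the product space.

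\begin{res}[{\cite[Lemma 2.10, Theorem 3.3]{MZ}}]
 \label{ResMZ}
 Let $\ma$ and $\mb$ be subspaces of $\FF^\Omega$, each containing a function without zeros, and let $\ma\mb$ be the span of all products of an element of $\ma$ and an element of $\mb$.
 Then $\Omega$ has a partition into non-empty sets $\Omega_1, \dots, \Omega_r$ such that
 \[
  \dim \ma\mb \geq \sum_{s=1}^r \left( \dim \ma|_{\Omega_s} + \dim \mb|_{\Omega_s} - 1 \right).
 \]
\end{res}

\section{The fields behind linear projections}
 \label{SecFields}

\begin{df}
 A \emph{Singer field} is a field of order $q^h$ that consists of $\FF_q$-linear maps $\FF \to \FF$ and contains $\FF_q$.
\end{df}

Since $\FF$ is one-dimensional over any Singer field, the Singer fields are the conjugates $g \FF g^{-1}$ of $\FF$ by invertible $\FF_q$-linear maps $g$, and each of them is its own centraliser.
If $e \mid h$ and the support of $g$ lies in a coset $l + e\ZZ_h$, then $g \lambda = \lambda^{q^l} g$ for all $\lambda \in \FF_{q^e}$, so $g \FF_{q^e} g^{-1} = \FF_{q^e}$.
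Conversely, if $g \FF g^{-1} = \FF$, then conjugation by $g$ is an automorphism $\lambda \mapsto \lambda^{q^l}$ of $\FF$, and $g$ is the monomial $g(1)X^{q^l}$.

Following \cite{AB}, a code is in \emph{standard form} if it consists of the vectors
\begin{equation}
 \label{EqStandard}
 \Big( x_1, \dots, x_k, \sum_{j=1}^k f_{k+1,j}(x_j), \dots, \sum_{j=1}^k f_{n,j}(x_j) \Big), \qquad x_1, \dots, x_k \in \FF,
\end{equation}
where the $f_{t,j}$ are $\FF_q$-linear maps with $f_{t,1} = f_{k+1,j} = 1$ for all $t$ and $j$.
The next lemma is \cite[Lemma 5.2]{AB}.
We include a short proof.

\begin{lm}
 \label{LmStandard}
 A code $C$ in standard form is equivalent to a linear code if and only if some Singer field contains all the maps $f_{t,j}$.
\end{lm}

\begin{proof}
If all $f_{t,j}$ lie in $g \FF g^{-1}$, then applying $g^{-1}$ in every position makes $C$ linear.
Conversely, let $C$ be equivalent to a linear code.
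Then there are invertible maps $g_1, \dots, g_n$ such that, for each $\lambda \in \FF$, applying $g_s \lambda g_s^{-1}$ in every position $s$ preserves $C$.
The codewords in which only one $x_j$ is non-zero show that
\[
 (g_t \lambda g_t^{-1}) f_{t,j} = f_{t,j} (g_j \lambda g_j^{-1}).
\]
The cases $j=1$ and $t=k+1$ imply that $g_s \lambda g_s^{-1}$ does not depend on $s$.
Thus, every $f_{t,j}$ centralises $g_1 \FF g_1^{-1}$, and therefore belongs to it.
\end{proof}

The following is a symmetric version of property $(Prop_m)$ from \cite{AB}.

\begin{df}
 A \emph{matching} of three Singer fields $F_1, F_2, F_3$ is a set of triples $(A_1,A_2,A_3) \in F_1 \times F_2 \times F_3$ with $A_1A_2A_3 = 1$, any two of which differ in all three entries.
\end{df}

\begin{lm}
 \label{LmReduction}
 Let $n > k \geq 3$, and assume that any three Singer fields with a matching of size $n-k$ are equal.
 Let $C$ be an $\FF_q$-linear code of length $n$ and size $q^{kh}$.
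 Suppose that $C$ has $k$ positions such that its projection from any $k-2$ of them is equivalent to a $2$-dimensional linear MDS code.
 Then $C$ is equivalent to a linear code.
\end{lm}

\begin{proof}
We may take the given positions to be the first $k$.
Since the projections are MDS, a non-zero codeword that vanishes in $k-1$ of these positions has no other zero entry.
Hence, $C$ has the shape (\ref{EqStandard}) with all $f_{t,j}$ invertible.
Applying $f_{t,1}^{-1}$ in each position $t>k$, and then the resulting map $f_{k+1,j}$ in each position $j \leq k$, puts $C$ in standard form.

For $j < j' \leq k$, let $C_{j,j'}$ be the projection from the other $k-2$ of the first $k$ positions.
It is brought into standard form by applying $f_{t,j}^{-1}$ in each position $t>k$.
By Lemma \ref{LmStandard}, the $n-k$ maps $f_{t,j}^{-1} f_{t,j'}$ lie in a Singer field $F_{j,j'}$.
They are distinct, because $C_{j,j'}$ is MDS.
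For $1<j<j'$, the triples
\[
 (f_{t,j}, \ f_{t,j}^{-1} f_{t,j'}, \ f_{t,j'}^{-1}), \qquad k < t \leq n,
\]
therefore form a matching of $F_{1,j}$, $F_{j,j'}$, $F_{1,j'}$.
So all the fields $F_{1,j}$ coincide, and Lemma \ref{LmStandard} applies to $C$.
\end{proof}

\section{Pseudo-arcs with Desarguesian projections}
 \label{SecGen}

A \emph{pseudo-arc} in $\pg(3h-1,q)$ is a set of $(h-1)$-spaces, every three of which span the whole space.
It is a \emph{pseudo-oval} if it has $q^h+1$ elements, and a \emph{pseudo-hyperoval} if it has $q^h+2$.
Pseudo-ovals give rise to translation generalised quadrangles \cite{TTV}.
We call a set of $(h-1)$-spaces \emph{Desarguesian} if it is contained in a Desarguesian spread.

Ball, Gamboa, and Lavrauw \cite{BGL} showed that pseudo-arcs of size $n$ correspond to $\FF_q$-linear $(n,q^{3h},n-2)_{q^h}$ MDS codes.
Under this correspondence, projecting the code from a position amounts to projecting the pseudo-arc from an element, and being equivalent to a linear code amounts to being Desarguesian \cite[\S 3]{AB}.

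For odd $q$, one projection suffices if the pseudo-arc is very large.
This was proved for pseudo-ovals by Casse, Thas, and Wild \cite{CTW}, and extended by Penttila and Van de Voorde.

\begin{res}[\cite{PV}]
 Let $q$ be odd, and let $\ma$ be a pseudo-arc in $\pg(3h-1,q)$ that is larger than the second largest complete arc of $\pg(2,q^h)$.
 If one projection of $\ma$ is Desarguesian, then so is $\ma$.
\end{res}

For even $q$, Rottey and Van de Voorde obtained the following.

\begin{res}[\cite{RV}]
 Let $q>2$ be even and let $h$ be prime.
 A pseudo-oval in $\pg(3h-1,q)$ is Desarguesian if all of its projections are.
\end{res}

Under the same assumptions on $q$ and $h$, Thas \cite{thas} showed that $q^h-1$ Desarguesian projections of a pseudo-hyperoval are enough, and Metsch and Van de Voorde lowered this number to $q^h-q+3$, see \cite[\S 7.1]{HT}.
Thas \cite[\S 7.1]{thas} points out that new arguments are needed if $q=2$ or $h$ is not prime.

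A bounded number of projections was known to suffice for small $h$.
Four projections are used in \cite{BGL} for $h=2$, and three in the following theorem, which is the closest to ours.

\begin{res}[{\cite[Theorem 1.1]{AB}}]
 A pseudo-arc of size $n$ in $\pg(3h-1,q)$ with three Desarguesian projections is Desarguesian, provided that $h=2$ and $n \geq 2q+3$, or $h=3$ and $n \geq q^2+3+\delta_{2,q}$.
\end{res}

Theorem \ref{ThmMain} gives the same conclusion for all $h$, as soon as $n > \mu(q,h)+3$.
In particular, we obtain the following.

\begin{cor}
 For all $q$ and $h$, a pseudo-oval or pseudo-hyperoval in $\pg(3h-1,q)$ with three Desarguesian projections is Desarguesian.
\end{cor}

\begin{proof}
We have $q^h+1 > \mu(q,h)+3$ unless $q=h=2$.
In that case there is only one Singer field, and Lemma \ref{LmReduction} applies directly.
\end{proof}

\section{Proof of the main theorem}
 \label{SecMain}

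By Lemma \ref{LmReduction}, we need to bound the size of a matching of three Singer fields that are not all equal.
As in \cite{AB}, we start by comparing coefficients of linearised polynomials.

\begin{nt}
 Let $\Omega$ be a matching of size $m \geq 1$ of the Singer fields $F_i = g_i \FF g_i^{-1}$, $i = 1,2,3$.
 Write entry $i$ of $t \in \Omega$ as $g_i a_i(t) g_i^{-1}$.
 This defines three injective functions $a_i : \Omega \to \FF^*$.
 For $i \neq j$, let $S_{ij}$ be the support of $g_{ij} = g_i^{-1} g_j$.
 Given an ordering $(i,j,k)$ of $\set{1,2,3}$ with sign $\sigma \in \set{1,-1}$, we write
 \[
  a = a_i^{\sigma}, \qquad b = a_j^{\sigma}, \qquad c = a_k^{-\sigma},
 \]
 where the powers are taken pointwise.
 Interchanging $j$ and $k$ replaces $(a,b,c)$ by $(a^{-1},c,b)$.
\end{nt}

\begin{lm}
 \label{LmRelations}
 The following hold for every ordering $(i,j,k)$.
 \begin{enumerate}
  \item $a \vspan b_{S_{ij}} = \vspan c_{S_{ik}}$ and $b \vspan a_{-S_{ij}} \subseteq \vspan c_{-S_{kj}}$.
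  \item $S_{ij} \subseteq S_{ik}+S_{kj}$.
  For each $l \in (S_{ik}+S_{kj}) \setminus S_{ij}$, the functions $c^{q^r}$ with $r$ in
  \[
   Z_l = S_{ik} \cap (l-S_{kj})
  \]
  satisfy a linear relation in which all coefficients are non-zero.
 \end{enumerate}
\end{lm}

\begin{proof}
The equation $A_1A_2A_3=1$ is equivalent to $A_i^\sigma A_j^\sigma = A_k^{-\sigma}$.
Hence, $a(t) \, g_{ij} \, b(t) = g_{ik} \, c(t) \, g_{kj}$ for all $t \in \Omega$.
Denote the coefficients of $g_{ij}$, $g_{ik}$, $g_{kj}$ by $x_l$, $y_l$, $z_l$ respectively.
Comparing coefficients of $X^{q^l}$ gives the identity of functions
\begin{equation}
 \label{EqCoeff}
 x_l \, a \, b^{q^l} = \sum_{r \in S_{ik} \cap (l-S_{kj})} y_r z_{l-r}^{q^r} \, c^{q^r}.
\end{equation}
This proves part 2 and the inclusion $a \vspan b_{S_{ij}} \subseteq \vspan c_{S_{ik}}$.
The reverse inclusion follows by interchanging $j$ and $k$.
Raising (\ref{EqCoeff}) to the power $q^{h-l}$ gives the remaining inclusion.
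\end{proof}

We also note that $\floor{h/2} < \floor{2h/3}$ unless $h \in \set{2,4}$, in which case the two are equal.
Therefore,
\begin{equation}
 \label{EqMu}
 \mu(q,h) \geq \max \set{ q^{\floor{2h/3}}-1, \ 2(q^{\floor{h/2}}-1) }.
\end{equation}

\subsection{The case of a full support}

\begin{lm}
 \label{LmFull}
 If some $S_{ij}$ equals $\ZZ_h$, then $m \leq \mu(q,h)$.
\end{lm}

\begin{proof}
Put $\ma = \vspan a_{\ZZ_h}$ and $\mb = \vspan b_{\ZZ_h}$.
The space $\vspan c_{\ZZ_h}$ contains every $ab^{q^l}$ and is closed under taking $q$-th powers, so it contains $\ma\mb$.
Thus, $\dim \ma\mb \leq h$.
Take the partition from Result \ref{ResMZ}, and let $u_s \geq 1$ be the smaller of $\dim \ma|_{\Omega_s}$ and $\dim \mb|_{\Omega_s}$.
Since $a$ and $b$ are injective, Lemma \ref{LmDensity} gives
\[
 m \leq \sum_s (q^{u_s}-1), \qquad \text{where} \qquad \sum_s (2u_s-1) \leq h.
\]
Replace three of the numbers, say $u, u', u''$, by the single number $u+u'+u''-1$.
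The second sum does not change, and the first does not decrease.
Indeed, for $u=u'=u''=1$ this says that $3(q-1) \leq q^2-1$, and raising one of $u,u',u''$ by one adds more to the new term than to the old ones.
So we may assume that there are at most two numbers.
If there is one, it is at most $\lceil h/2 \rceil \leq \floor{2h/3}$.
If there are two, both are at most $\floor{h/2}$.
The lemma follows from (\ref{EqMu}).
\end{proof}

\subsection{The case without a full support}

We will turn the relation $a \vspan b_{S_{ij}} = \vspan c_{S_{ik}}$ and its first few conjugates into identities between polynomials.
The degrees of these polynomials form two small sets of integers with many differences that are powers of $q$.
The next lemma limits the number of such differences.
Its proof adapts the classical induction behind the edge-isoperimetric inequality for the hypercube.

Define a non-decreasing function $\gamma$ on the positive integers by
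\[
 \gamma(1)=\gamma(2)=\gamma(3)=\tfrac53, \qquad \gamma(4) = \tfrac74, \qquad \gamma(5)=2, \qquad \gamma(\rho) = 1+\tfrac12 \log_2 \rho \ \text{ for } \rho \geq 6.
\]

\begin{lm}
 \label{LmGraph}
 Let $X$ and $Y$ be finite sets of integers, and let $D$ and $\rho$ be positive integers.
 Suppose that for each $s \in \set{0,\dots,D-1}$ there are at least $\rho$ pairs $(x,y) \in X \times Y$ with $y-x = q^s$.
 Then
 \[
  (D+1) \rho \leq \gamma(\rho) (|X|+|Y|).
 \]
\end{lm}

\begin{proof}
Form a bipartite graph on the disjoint union of $X$ and $Y$ by choosing, for each $s$, exactly $\rho$ such pairs as edges of colour $s$.
Edges of the same colour are disjoint.
A sum of two powers of $q$ determines its summands, so there are no $4$-cycles, and the girth is at least $6$.
We claim that every subgraph with $v \geq 1$ vertices and $e$ edges satisfies
\begin{equation}
 \label{EqClaim}
 e + \min \set{v,\rho} \leq \gamma(\rho) v.
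\end{equation}
Applied to the whole graph, this proves the lemma.

A subgraph with at least one edge can be split as follows.
Let $s$ be its smallest colour, and divide its vertices into residue classes modulo $q^{s+1}$, of sizes $v_1 \geq v_2 \geq \dots$.
The edges of colour $s$ join different classes, and all other edges lie inside a class.
The number $e_0$ of edges of colour $s$ therefore satisfies
\[
 e_0 \leq \min \set{\rho, \ v/2, \ v-v_1}.
\]

We first show that $e \leq \frac12 v \log_2 v$.
By induction, it suffices to check that $2e_0 \leq \sum_j v_j \log_2 (v/v_j)$.
If $v_1 \leq v/2$, the right-hand side is at least $v$.
Otherwise, put $p = 1-v_1/v < 1/2$.
The right-hand side is at least $v(-p \log_2 p - (1-p) \log_2(1-p))$, which by concavity is at least $2pv = 2(v-v_1)$.

Next, we prove (\ref{EqClaim}) for $v < 2\rho$.
Let $\rho \geq 6$.
If $v \leq \rho$, the claim follows at once from $e \leq \frac12 v \log_2 v$.
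If $v = 2^y \rho$ with $0 < y < 1$, it follows from the same bound and $y/2 + 2^{-y} \leq 1$.
Now let $\rho \leq 5$, so that $v \leq 9$.
The girth implies that $e \leq v-1$ if $v \leq 5$.
It also implies that a subgraph on at most $9$ vertices has a vertex of degree at most $2$, whence $e \leq 2v-6$ if $5 \leq v \leq 9$.
These two estimates give (\ref{EqClaim}) for $\rho \leq 3$ and $v \leq 5$, for $\rho = 4$ and $v \leq 7$, and for $\rho=5$ and $v \leq 9$.

Finally, let $v \geq 2\rho$.
We may assume that $e>0$ and split the subgraph.
By induction, it suffices to check that $e_0 + \rho \leq \sum_j \min \set{v_j,\rho}$.
If $v_1 \geq \rho$, the sum is at least $\rho + \min \set{v-v_1,\rho}$.
If $v_1 < \rho$, it equals $v \geq 2\rho$.
In both cases we are done.
\end{proof}

\begin{lm}
 \label{LmMultiplier}
 Fix an ordering $(i,j,k)$ and a positive integer $D$, and suppose that
 \[
  m > \frac{d_b+d_c}{D} \cdot \frac{q^D-1}{q-1}.
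 \]
 Then there is a set $\Omega' \subseteq \Omega$ with $|\Omega'| > q^{D-1}$, such that the restrictions $b'$ and $c'$ of $b$ and $c$ to $\Omega'$ satisfy
 \[
  (D+1) \rho \leq \gamma(\rho)(d_{b'}+d_{c'}), \qquad \text{where } \rho = \rho_{b'}(S_{ij}) = \rho_{c'}(S_{ik}) \geq 1.
 \]
\end{lm}

\begin{proof}
Put $\mb = \vspan b_{\ZZ_h}$, $\mc = \vspan c_{\ZZ_h}$, and $\mb_s = \vspan b_{S_{ij}+s}$.
By Lemma \ref{LmRelations}, $a^{q^s} \mb_s \subseteq \mc$ for all $s \geq 0$.
Let $T$ be an indeterminate, and consider the $\FF(T)$-vector space $W = (\mb \times \mc) \otimes_\FF \FF(T)$, of dimension $d_b+d_c$.
Let $\mr_s$ be the subspace spanned by the vectors
\[
 R(s,\beta) = T^{q^s} (\beta,0) - (0, a^{q^s}\beta), \qquad \beta \in \mb_s,
\]
and let $r_s$ be the codimension of $\mr_0 + \dots + \mr_{s-1}$ in $\mr_0 + \dots + \mr_s$.

The $q$-th powers of the elements of a basis of $\mb \times \mc$ form another basis.
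The coordinates of $R(s+1,\beta^q)$ in the second basis are the $q$-th powers of the coordinates of $R(s,\beta)$ in the first.
Raising all entries of a matrix to the power $q$ preserves its rank.
Hence, $r_s$ is also the codimension of $\mr_1 + \dots + \mr_s$ in $\mr_1 + \dots + \mr_{s+1}$.
Adding $\mr_0$ to both spaces cannot increase the codimension, so $r_{s+1} \leq r_s$.
By Chebyshev's sum inequality,
\begin{equation}
 \label{EqCost}
 \sum_{s=0}^{D-1} r_s q^s \leq \frac1D \Big( \sum_{s=0}^{D-1} r_s \Big) \Big( \sum_{s=0}^{D-1} q^s \Big) \leq \frac{d_b+d_c}{D} \cdot \frac{q^D-1}{q-1} < m.
\end{equation}

Since $a$ is injective, for each $\varphi \in \FF^\Omega$ there is a unique polynomial $[\varphi] \in \FF[T]$ of degree less than $m$ with $[\varphi](a(t)) = \varphi(t)$ for all $t \in \Omega$.
Choose a basis of $\mr_0 + \dots + \mr_{D-1}$ that consists of $r_s$ vectors $R(s,\beta)$ for each $s$.
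For each of these vectors, impose on an unknown function $\lambda \in \FF^\Omega$ the condition
\[
 \deg [\lambda \beta] < m - q^s.
\]
This amounts to at most $q^s$ homogeneous linear equations.
By (\ref{EqCost}), all these equations have a common solution $\lambda \neq 0$.
By the uniqueness of interpolation, the chosen pairs $(s,\beta)$ satisfy
\begin{equation}
 \label{EqPoly}
 T^{q^s} [\lambda \beta] = [\lambda a^{q^s} \beta].
\end{equation}
In other words, the $\FF(T)$-linear map $W \to \FF(T)$ induced by $(\varphi,\psi) \mapsto [\lambda \varphi] + [\lambda \psi]$ vanishes on our basis.
It then vanishes on $\mr_0 + \dots + \mr_{D-1}$, so (\ref{EqPoly}) holds for all $s<D$ and all $\beta \in \mb_s$.

Let $\Omega'$ be the set where $\lambda$ is non-zero.
Take $\beta = b^{q^l} \in \mb_{D-1}$, which has no zeros.
Then $[\lambda \beta]$ is a non-zero polynomial with at least $m-|\Omega'|$ roots, and its degree is less than $m-q^{D-1}$ by (\ref{EqPoly}).
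Hence, $|\Omega'| > q^{D-1}$.

The kernel of $\varphi \mapsto [\lambda \varphi]$ consists of the functions vanishing on $\Omega'$.
So the spaces of polynomials $[\lambda \mb]$, $[\lambda \mc]$, and $[\lambda \mb_s]$ have dimensions $d_{b'}$, $d_{c'}$, and $\rho = \rho_{b'}(S_{ij}) \geq 1$.
By Lemma \ref{LmRelations}, also $\rho = \rho_{c'}(S_{ik})$.
The dimension of a space of polynomials is the number of different degrees of its non-zero elements.
Let $X$ and $Y$ be the sets of degrees occurring in $[\lambda \mb]$ and $[\lambda \mc]$.
By (\ref{EqPoly}), each of the $\rho$ degrees $x$ occurring in $[\lambda \mb_s]$ satisfies $x + q^s \in Y$.
Now apply Lemma \ref{LmGraph}.
\end{proof}

Lemma \ref{LmMultiplier} is only useful if the supports are not too small.
This is ensured by the next lemma.

\begin{lm}
 \label{LmSupports}
 Suppose that $F_1 \cap F_2 \cap F_3 = \FF_q$, that $m \geq q^{\floor{2h/3}}$, and that no $S_{ij}$ equals $\ZZ_h$.
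 Then $h \geq 7$, and for every ordering $(i,j,k)$ we have $d_c \leq h-2$ and $\rho_c(S_{ik}) < |S_{ik}|$.
 Moreover, one of the following holds.
 \begin{enumerate}
  \item All six supports have size at least $6$.
  \item All six supports have size $5$, and $d_c \leq 3h/4$ for every ordering.
 \end{enumerate}
\end{lm}

\begin{proof}
Let $\varphi$ be one of the six functions $a_i^{\pm1}$.
By Lemma \ref{LmDensity}, $d_\varphi \geq \floor{2h/3}+1 > 2h/3$, and so
\begin{equation}
 \label{EqTwoThirds}
 \rho_\varphi(I) > \tfrac23 |I| \qquad \text{for all non-empty } I \subseteq \ZZ_h.
\end{equation}
Together with Lemma \ref{LmRelations}, this shows that for every ordering,
\begin{equation}
 \label{EqNeighbour}
 \tfrac23 |S_{ij}| < \min \set{\rho_c(S_{ik}), \ \rho_c(-S_{kj})}.
\end{equation}
We claim that
\begin{equation}
 \label{EqConnected}
 |S_{ik}+S_{kj}| < \tfrac32 \min \set{|S_{ik}|,|S_{kj}|} \quad \Longrightarrow \quad S_{ik}+S_{kj} = \ZZ_h.
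\end{equation}
Indeed, by (\ref{EqKneser}) the sumset is a coset of $e\ZZ_h$ for some $e \mid h$.
Then $S_{ik}$ and $S_{kj}$ lie in cosets of $e\ZZ_h$, so $g_{ik}$ and $g_{kj}$ normalise $\FF_{q^e}$.
Thus, $g_k \FF_{q^e} g_k^{-1}$ lies in all three Singer fields, and $e=1$.

By (\ref{EqNeighbour}) and (\ref{EqConnected}), the equality $S_{ij} = S_{ik}+S_{kj}$ would force $S_{ij} = \ZZ_h$.
Hence, for every ordering, the set $L = (S_{ik}+S_{kj}) \setminus S_{ij}$ is non-empty.
Take $l \in L$.
By Lemma \ref{LmRelations}, $\rho_c(Z_l) \leq |Z_l|-1$.
Therefore, (\ref{EqTwoThirds}) and Lemma \ref{LmDensity} give
\begin{equation}
 \label{EqZ}
 |Z_l| \geq 4, \qquad d_c \leq h - h/|Z_l|.
\end{equation}
As $|Z_l| < h$, we find $2h/3 < d_c \leq h-2$, so $h \geq 7$.
Since $Z_l \subseteq S_{ik}$ and $Z_l - l \subseteq -S_{kj}$, we also have
\begin{equation}
 \label{EqDefect}
 \rho_c(S_{ik}) \leq |S_{ik}|-1, \qquad \rho_c(-S_{kj}) \leq |S_{kj}|-1.
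\end{equation}

Let $w$ be the smallest size of a support.
Then $w \geq 4$ by (\ref{EqZ}), and we may assume that $w \in \set{4,5}$.
If $S_{ik}$ or $S_{kj}$ has size $w$, then (\ref{EqNeighbour}) and (\ref{EqDefect}) give $|S_{ij}| < \frac32(w-1)$, so $|S_{ij}| = w$.
Going around the cycle $S_{12}, S_{13}, S_{23}, S_{21}, S_{31}, S_{32}$, we see that all supports have size $w$.
It remains to show that $|Z_l| < w$ for every ordering and every $l \in L$.
For then $w=5$ and $|Z_l|=4$, and (\ref{EqZ}) gives $d_c \leq 3h/4$.

Suppose instead that $Z_l$ equals $S = S_{ik}$.
Then $S_{kj} = l-S$.
By (\ref{EqTwoThirds}), $\rho_c(S) = w-1$, so up to a scalar there is only one linear relation between the functions $c^{q^r}$, $r \in S$.
Hence, $Z_{l'} = S$ and $S_{kj} = l'-S$ for all $l' \in L$.
Thus, $L$ lies in a coset of the stabiliser $H$ of $S$, and $|S_{ik}+S_{kj}| \leq w+|H|$.
Note that $|H|$ divides $w$.
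\begin{itemize}
 \item If $|H|=1$, the sumset $S_{ik}+S_{kj}$ has at most $w+1$ elements.
 If $|H|=w$, it is a coset of $H$ and has $w$ elements.
 In both cases, (\ref{EqConnected}) gives $h \leq 6$, a contradiction.
 \item Otherwise, $w=4$ and $|H|=2$.
 Then $S$ is a translate of $H \cup (x+H)$ for some $x$ with $2x \notin H$.
 The set $I = S \cup (S+x)$ has six elements, and the relations supported on $S$ and on $S+x$ are independent.
 So $\rho_c(I) \leq 4$, contradicting (\ref{EqTwoThirds}). \qedhere
\end{itemize}
\end{proof}

\subsection{Conclusion of the proof}

\begin{thm}
 \label{ThmFields}
 Three Singer fields with a matching of size $m > \mu(q,h)$ are equal.
\end{thm}

\begin{proof}
Suppose not.
After conjugating, we may assume that $F_1 = \FF$, so that $F_1 \cap F_2 \cap F_3 = \FF_{q^e}$ for a divisor $e<h$ of $h$.
The elements of the $F_i$ commute with $\FF_{q^e}$, so the $F_i$ are also Singer fields with respect to the pair $(q^e,h/e)$.
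If $e>1$, then $q^e \geq 4$, and $\mu(q^e,h/e)$ equals $2(q^{h/2}-1)$ or $q^{e\floor{2h/(3e)}}-1$.
By (\ref{EqMu}), this is at most $\mu(q,h)$.
So we may replace $(q,h)$ by $(q^e,h/e)$ and assume that $e=1$.

By Lemma \ref{LmFull}, no support equals $\ZZ_h$, and Lemma \ref{LmSupports} applies.
Fix an ordering $(i,j,k)$, and put $D = \floor{2h/3}$.
Since $d_b+d_c \leq 2h-4 \leq 3D$ and $h \geq 7$,
\[
 \frac{d_b+d_c}{D} \cdot \frac{q^D-1}{q-1} \leq \frac{3}{q-1}(q^D-1) \leq \mu(q,h) < m.
\]
Take $b'$, $c'$, and $\rho$ as in Lemma \ref{LmMultiplier}, and put $w = \min \set{|S_{ij}|,|S_{ik}|}$.
Lemma \ref{LmSupports}, applied to $(i,j,k)$ and $(i,k,j)$, shows that $w \geq 5$ and $\rho \leq w-1$.
By Lemma \ref{LmDensity}, both $d_{b'}$ and $d_{c'}$ are at most $\rho h/w$.
Hence,
\[
 \frac{2h}{3} < D+1 \leq \frac{\gamma(\rho)}{\rho}(d_{b'}+d_{c'}) \leq \frac{2h \gamma(\rho)}{w},
\]
and so $\gamma(\rho) > w/3$.
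But $\gamma(w-1) \leq w/3$ for all $w \geq 6$, and $\gamma(3) = 5/3$.
This leaves only $w=5$ and $\rho=4$.
In that case, $d_{b'}$ and $d_{c'}$ are at most $3h/4$ by Lemma \ref{LmSupports}, and we get the contradiction
\[
 \frac{2h}{3} < \frac{7}{16} \cdot \frac{3h}{2} = \frac{21h}{32}. \qedhere
\]
\end{proof}

If $h$ has no small prime divisors, one of the supports must be large, and Lemma \ref{LmMultiplier} gives much more.

\begin{thm}
 \label{ThmFieldsPrime}
 For every $\eps>0$ there is a number $p_0(\eps)$ such that, if all prime divisors of $h$ exceed $p_0(\eps)$, then three Singer fields with a matching of size $m \geq q^{\eps h}$ are equal.
\end{thm}

\begin{proof}
Let $p$ be the smallest prime divisor of $h$, and suppose that $F_i \neq F_j$.
Then $g_{ij}$ is not a monomial.
We may assume that $w = |S_{ij}| \geq |S_{ji}|$.

We first show that $4^{2w} \geq p$.
By Dirichlet's theorem on simultaneous approximation, there is an integer $u$ with $1 \leq u \leq 4^{2w}$ such that, for each $l \in S_{ij} \cup S_{ji}$, the residue $ul$ modulo $h$ has a representative in the open interval $(-h/4,h/4)$.
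If $4^{2w} < p$, then $u$ is invertible modulo $h$.
Sums of two representatives are congruent modulo $h$ only if they are equal.
Taking the largest representatives for $S_{ij}$ and $S_{ji}$, and then the smallest ones, we find two different elements of $S_{ij}+S_{ji}$ that each arise as a sum in only one way.
Both lie in the support of $g_{ij}g_{ji} = 1$, which is impossible.

Now put $D = \lceil \eps h/2 \rceil$.
If $p$ is large enough in terms of $\eps$, then
\[
 \frac{2h}{D} \cdot \frac{q^D-1}{q-1} \leq \frac4\eps q^{\eps h/2+1} < q^{\eps h},
\]
so Lemma \ref{LmMultiplier} applies.
Since $|\Omega'| > q^{D-1}$, Lemma \ref{LmDensity} gives $d_{b'} \geq D$ and
\[
 \rho \geq \frac{wD}{h} \geq \frac{\eps}{8} \log_2 p.
\]
On the other hand, $(D+1)\rho \leq 2h\gamma(\rho)$ implies that $\gamma(\rho)/\rho \geq \eps/4$.
As $\gamma(\rho)/\rho$ tends to $0$, this bounds $p$ in terms of $\eps$.
\end{proof}

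Combining Theorems \ref{ThmFields} and \ref{ThmFieldsPrime} with Lemma \ref{LmReduction} yields the following.
The projections of an MDS code are MDS, so the case $k=3$ contains Theorems \ref{ThmMain} and \ref{ThmPrime}.

\begin{thm}
 \label{ThmCodes}
 Let $k \geq 3$, and let $C$ be an $\FF_q$-linear code over $\FF_{q^h}$ of length $n$ and size $q^{kh}$.
 Assume that $C$ has $k$ positions such that its projection from any $k-2$ of them is equivalent to a $2$-dimensional linear MDS code.
 Then $C$ is equivalent to a linear code in each of the following cases.
 \begin{enumerate}
  \item $n > \mu(q,h)+k$.
  \item $n \geq q^{\eps h}+k$, and all prime divisors of $h$ exceed $p_0(\eps)$.
 \end{enumerate}
\end{thm}

\subsection{Tightness}
 \label{SecTight}

We end with three constructions, all with $k=3$.
The first gives a lower bound for the threshold in Theorem \ref{ThmMain}.

\begin{lm}
 \label{LmEven}
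 Let $h$ be even and $r = q^{h/2} \geq 4$.
 There is an $\FF_q$-linear $(r+2,q^{3h},r)_{q^h}$ MDS code that is not equivalent to a linear code, although $r+1$ of its projections are.
\end{lm}

\begin{proof}
Put $K = \FF_r$.
Choose $\theta \in K \setminus \set{0,1}$ with $2\theta \neq 1$, and $\eta \in \FF$ with $\eta^{r+1} = \theta(1-\theta)$.
In the $3$-dimensional $K$-space $P = K \times \FF$, let $\mo$ be the set of vectors $(1,u)$ with $u^{r+1}=1$.
They represent the $r+1$ points of a conic.
Every element of the dual space $P^*$ has the form $\ell(s,u) = wu+w^ru^r-cs$, with $c \in K$ and $w \in \FF$.
Define the $K$-linear map $M_\ell = wX+\eta c X^r$.
The assignment $\ell \mapsto M_\ell$ is $K$-linear and injective.

We claim that $M_\ell$ is invertible if $\ell \neq 0$ vanishes at some $(1,u) \in \mo$.
Otherwise, $w^{r+1} = c^2\theta(1-\theta)$ and $c \neq 0$.
The conjugate elements $wu$ and $(wu)^r$ have sum $c$ and product $w^{r+1}$, so they are $c\theta$ and $c(1-\theta)$.
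This is impossible, since distinct elements of $K$ are not conjugate.

Let $C$ be the image of the $K$-linear map $P^* \otimes_K \FF \to \FF^{r+2}$ given by
\[
 \ell \otimes v \mapsto \big( (\ell(p) v)_{p \in \mo}, \ M_\ell(v) \big).
\]
A non-zero tensor whose image vanishes at two points of $\mo$ is of the form $\ell \otimes v$, where $\ell$ defines the secant through these points.
By the claim, its image has no third zero.
So $C$ is an MDS code of size $q^{3h}$.

Take any three points $p_1,p_2,p_3 \in \mo$ as the first three positions, and let $\ell_1,\ell_2,\ell_3$ be the dual basis.
Put $C$ in standard form, with another point of $\mo$ as the fourth position.
All maps $f_{t,j}$ then lie in $K$, except for two in the last position, which are non-zero $K$-multiples of
\[
 A = M_{\ell_1}^{-1} M_{\ell_2}, \qquad B = M_{\ell_1}^{-1} M_{\ell_3}.
\]
Every combination of $\ell_1$ and $\ell_2$ vanishes at $p_3$, so $A$ has no eigenvalue in $K$, and $K[A]$ is a Singer field.
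By Lemma \ref{LmStandard}, the projection from $p_3$ is equivalent to a linear code.
Since $1,A,B$ are independent over $K$, the map $B$ is not in $K[A]$, and hence does not commute with $A$.
So $C$ is not equivalent to a linear code.
\end{proof}

The second construction concerns Theorem \ref{ThmCodes}.
We do not claim that these codes are themselves MDS.

\begin{lm}
 \label{LmSharp}
 Suppose that $3 \mid h$, $r = q^{h/3} \geq 3$, and $N = r+1$, or that $2 \mid h$, $r = q^{h/2} \geq 4$, and $N=2$.
 Put $n = N(r-1)+3$ if $q$ is even, and $n = N(r-2)+3$ if $q$ is odd.
 There is an $\FF_q$-linear code of length $n$ and size $q^{3h}$ that is not equivalent to a linear code, although three of its projections are equivalent to $2$-dimensional linear MDS codes.
\end{lm}

\begin{proof}
Put $K = \FF_r$.
We first find three Singer fields containing $K$, and $N$ solutions of $A_1A_2A_3=1$ in these fields, such that
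\begin{itemize}
 \item corresponding entries of different solutions are not $K$-multiples of each other,
 \item one solution is $(1,1,1)$, and in another one $A_1$ and $A_3$ do not commute.
\end{itemize}
If $N=2$, take $(1,1,1)$ and $(A,A^{-1}B,B^{-1})$, with $A$ and $B$ as in the previous proof.
By the argument given there for $A$, each entry of the second triple generates a Singer field over $K$.

Now let $r = q^{h/3}$.
Let $\omega$ be a primitive element of $\FF$.
It is not an $(r-1)$-th power, so $g = X-\omega X^r$ is invertible.
For $u \in \FF$, define
\[
 U_u = g^{-1} u^r g, \qquad V_u = g^{-1} \circ (uX-\omega u^{r^2}X^r).
\]
Since $u^r(uX-\omega u^{r^2}X^r) = g(u^{r+1}X)$, we have $U_uV_u = u^{r+1}$.
In particular, $V_u$ is invertible for $u \neq 0$.
Moreover, $V_u$ depends $K$-linearly on $u$, and $V_1=1$.
So $V_\omega$ has no eigenvalue in $K$.
As $\FF$ has dimension $3$ over $K$, it follows that $K[V_\omega]$ is a Singer field.
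Take the solutions
\[
 (U_u, \ V_u, \ u^{-r-1}) \in g^{-1}\FF g \times K[V_\omega] \times \FF, \qquad u \in \set 1 \cup (\omega+K).
\]
They have the first property, because $u^{-r-1}$ is a $K$-multiple of $u^{r^2}$.
For $u=\omega$, the first and last entry generate $g^{-1}\FF g$ and $\FF$ over $K$.
These fields differ, because $g$ is not a monomial, so the two entries do not commute.

Let $\zeta$ generate $K^*$.
If $q$ is even, consider the $r-1$ pairs $(\zeta^s,\zeta^s)$.
If $q$ is odd, consider the $r-2$ pairs $(\zeta^s,\zeta^s)$ with $0 \leq s < \frac{r-1}2$ and $(\zeta^s,\zeta^{s+1})$ with $\frac{r-1}2 \leq s \leq r-3$.
In both cases, different pairs $(\kappa_1,\kappa_2)$ differ in $\kappa_1$, in $\kappa_2$, and in $\kappa_1\kappa_2$.
Multiplying each of our $N$ solutions entrywise by each triple $(\kappa_1,\kappa_2,\kappa_1^{-1}\kappa_2^{-1})$ therefore gives a matching $\Omega$ of size $n-3$.
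By Lemma \ref{LmStandard}, the code consisting of the vectors
\[
 \big( x, \ y, \ z, \ (x+A_1y+A_3^{-1}z)_{(A_1,A_2,A_3) \in \Omega} \big), \qquad x,y,z \in \FF,
\]
is not equivalent to a linear code, while its projections from the first three positions are.
These projections are MDS because $\Omega$ is a matching.
\end{proof}

If $q \geq 4$ is even, and $3 \mid h$ or $h \in \set{2,4}$, this gives a code of length exactly $\mu(q,h)+3$.
So the first bound in Theorem \ref{ThmCodes} cannot be improved for these parameters.

The third construction evaluates one of Sheekey's twisted Gabidulin codes \cite{sheekey} on a \emph{cap}, that is, a subset of $\FF$ with no three points on an affine $\FF_q$-line.

\begin{lm}
 \label{LmTwo}
 Let $q \geq 4$ and $h \geq 3$, and let $\mk \subset \FF$ be a cap with $|\mk| > q^{h/2}$.
 There is an $\FF_q$-linear MDS code of length $|\mk|+2$ and size $q^{3h}$ that is not equivalent to a linear code, although two of its projections are.
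\end{lm}

\begin{proof}
We may assume that $0,1 \in \mk$.
Choose $\eta \in \FF^*$ whose norm over $\FF_q$ is not $\pm1$.
Then $g = X+\eta X^{q^2}$ is invertible.
Let $C$ consist of the vectors
\[
 \big( y, \ z, \ (x+t^qy+g(tz))_{t \in \mk} \big), \qquad x,y,z \in \FF.
\]
Let $(y,z) \neq (0,0)$, and put $f(t) = t^qy+g(tz)$.
Suppose that $f$ has two $\FF_q$-independent roots $u$ and $v$.
Then $z \neq 0$ and $\delta = uv^q-u^qv \neq 0$, and
\[
 0 = v^qf(u)-u^qf(v) = z\delta-\eta z^{q^2}\delta^q.
\]
This forces $\eta$ to have norm $1$, a contradiction.
Hence, the solutions of $x+f(t)=0$ lie on an affine line, and at most two of them are in $\mk$.
If $y=0$ or $z=0$, then $f$ is invertible and there is only one solution.
So $C$ is MDS.

The projection from the second position is linear.
The projection from the first position becomes linear after applying $g^{-1}$ in the positions $t \in \mk$.
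In terms of $x$, $y$, and $g(z)$, the code is in standard form with maps $t^q$ and $g\,t\,g^{-1}$.
Since $|\mk| > q^{h/2}$, these generate the fields $\FF$ and $g\FF g^{-1}$, which differ because $g$ is not a monomial.
By Lemma \ref{LmStandard}, $C$ is not equivalent to a linear code.
\end{proof}

If $h = 3s+1 \geq 4$, the product of $\set{0,1}$ and $s$ elliptic paraboloids of $\FF_q^3$ is a cap of size $2q^{2s}$.
For $q \geq 4$, the resulting code has length $2q^{2s}+2 > \mu(q,h)+3$.
Thus, Theorem \ref{ThmMain} is false if three projections are replaced by two.

We do not know whether the factor $3/(q-1)$ in $\mu(q,h)$ is needed for $q \leq 3$.
More importantly, a gap remains between Theorem \ref{ThmMain} and Lemma \ref{LmEven}.
By Lemma \ref{LmSharp}, a positive answer to the following question would have to use the MDS property of the code itself, and not only that of its three projections.

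\begin{que}
 Is there a constant $\kappa$ such that Theorem \ref{ThmMain} holds for all $n > \kappa q^{h/2}$?
\end{que}

\end{document}
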